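\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=14cm,hcentering]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{nota}[thm]{Notation}

\newcommand{\THH}{\mathrm{THH}}
\newcommand{\Catp}{\mathrm{Cat}^{\mathrm{perf}}}
\newcommand{\CatS}{\mathrm{Cat}_{\Sigma}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\id}{\mathrm{id}}
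\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mul}{Mul}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\eend}{end}

\title{Endomorphisms of topological Hochschild homology\\ from the cyclic bar construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ramzi's computation of the endomorphisms of topological Hochschild homology ($\THH$), both as a functor and as a symmetric monoidal functor on stable $\infty$-categories. The proof works directly with the cyclic bar construction. It uses neither algebraic $K$-theory, nor motives, nor the Dundas--McCarthy theorem.
\end{abstract}

\section*{Introduction}

A basic question about any homology theory is which natural operations it carries. Topological Hochschild homology is the realization of a cyclic object, so the circle acts on it, and one may ask whether this accounts for all of its operations. On the $\infty$-category $\Catp$ of small idempotent-complete stable $\infty$-categories, the question is settled by the main theorem of \cite{Ram}. We state it together with the description of the mapping space given in \cite[\S 2]{Ram}.

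\begin{thmx}[Ramzi]\label{thm:main}
Consider the symmetric monoidal functor $\THH\colon\Catp\to\Sp$.
\begin{enumerate}
\item The ring map $\Sph[S^1]\to\eend(\THH)$ given by the circle action is an equivalence.
\item The space $\End^\otimes(\THH)$ of symmetric monoidal endomorphisms is equivalent to $\Map_{\CAlg(\Sp)}(\Sph^{S^1},\Sph)$.
\item Every component of this space is a circle, and its set of components is $\widehat\Z$.
\end{enumerate}
\end{thmx}

The purpose of this note is to prove Theorem~\ref{thm:main} from the definition of $\THH$.

The idea is to map out of the cyclic bar construction $B_\bullet$ one term at a time. A natural transformation out of $B_n$ is determined by what it does on the spectral categories freely generated by an oriented cycle, with edges labelled by spectra $M_0,\dots,M_n$. The $\THH$ of such a category splits according to the number $d$ of times one goes around the cycle. Only the summand $d=1$ is additive in $M_0$, and for this reason it is the only one that contributes. This summand is a free $S^1$-orbit. So $\map(B_n,\THH)\simeq\Sph[S^1]$ for every $n$, and the cosimplicial spectrum computing $\eend(\THH)$ is constant.

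The same argument computes maps from $\THH$ to $X\otimes\THH$ for any spectrum $X$, and part (2) is a formal consequence of that computation. Part (3) is a separate statement about commutative ring spectra.

\subsection*{Outline}
Section~\ref{sec:bar} describes maps out of $B_n$ and computes $\THH$ of a labelled cycle. Parts (1), (2) and (3) of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:plain}, \ref{sec:mult} and~\ref{sec:space} respectively. Section~\ref{sec:plain} also recovers Ramzi's extension of (1) to tensor powers of $\THH$. We do not revisit the variants over a base ring or for algebras over an operad \cite[\S\S 3--4]{Ram}.

\subsection*{Relation to other work}
The proof in \cite{Ram} presents $\THH$ as a derivative of algebraic $K$-theory, by the Dundas--McCarthy theorem \cite{DM} in the form of \cite{HNS}. It combines this with the corepresentability of $K$-theory in motives and with a classification of first derivatives from \cite{Thesis}, in order to determine the $\THH$-modules among localizing invariants and the Day convolution square of $\THH$. According to \cite{Ram}, Efimov found essentially the same argument independently. None of these steps occurs here. A remark in \cite[\S 4]{Ram} derives (1) a second time, again from the Dundas--McCarthy theorem, by discarding the higher weights in $\THH$ of tensor algebras. We also discard higher weights, but we reach the free objects by an elementary adjunction.

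Resolving the source of an operation by the Hochschild complex is the method of Wahl's work on formal operations \cite{Wahl}. The closest precedent for our use of it is the work of Ayala, Mazel-Gee and Rozenblyum \cite{AMR}, who use cyclic quivers to find the symmetries of the unstable cyclic nerve. Proposition~\ref{prop:weights} is a many-object form of a classical calculation, see \cite{Hes}. Lemma~\ref{lm:vanish} is Pirashvili's vanishing lemma from functor homology \cite{Pir}, with its usual proof; a relative of it for homogeneous functors appears in \cite[\S 2]{Ram}. For part (3) we keep Ramzi's strategy, based on the arithmetic square and Mandell's theorem, and only use a group structure to turn it into an exact sequence.

\subsection*{Conventions}
We use the language of $\infty$-categories and $\infty$-operads of \cite{HA}.
\begin{itemize}
\item We write $\Map$ and $\End$ for spaces of maps, and $\map$ and $\eend$ for spectra of maps. Functor categories with a large source are formed in a larger universe.
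\item For functors $F$ and $G$ with values in $\Sp$, the pointwise tensor product is $F\otimes G$, and the external one is $F\boxtimes G\colon(a,b)\mapsto F(a)\otimes G(b)$.
\item $\Sp^c$ is the ordinary category of cofibrant symmetric spectra, for the stable model structure. A \emph{spectral category} is a small category enriched in $\Sp^c$, and $\CatS$ is the ordinary category of these. Functors with values in $\Sp^c$ are regarded as functors to $\Sp$.
\end{itemize}

\section{The cyclic bar construction and labelled cycles}\label{sec:bar}

In this section we reduce maps out of each term of the cyclic bar construction to a calculation for free spectral categories, and we carry out that calculation. We first recall the definition of $\THH$.

Let $\Gamma_n$ be the free category on the quiver with vertex set $\Z/(n+1)$ and one edge $i\to i+1$ for each $i$. A functor $\Gamma_q\to\Gamma_n$ sends the basic cycle to a closed path, which goes around some number $d\geq0$ of times. We call $d$ its \emph{degree}. The morphisms $[q]\to[n]$ of Connes' cyclic category $\Lambda$ are the functors $\Gamma_q\to\Gamma_n$ of degree one. For the representable cyclic set $\Lambda^n=\Lambda(-,[n])$ there is an $S^1$-equivariant homeomorphism
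\begin{equation}\label{eq:simplex}
|\Lambda^n|\cong S^1\times\Delta^n,
\end{equation}
where $S^1$ acts by translation on the first factor \cite{DHK}.

The cyclic bar construction of a spectral category $C$ is the cyclic spectrum
\[
B_n(C)=\bigvee_{x_0,\dots,x_n\in C}C(x_0,x_1)\wedge\dots\wedge C(x_{n-1},x_n)\wedge C(x_n,x_0).
\]
The symmetric monoidal $\infty$-category $\Catp$ is the localization of $(\CatS,\wedge)$ at the Morita equivalences (\cite[\S 4]{BGT13}, \cite[\S 4]{BGT14}). The realization $|B_\bullet|$ inverts these \cite[\S\S 3, 5]{BM}, and $\THH$ is the induced functor. The circle action comes from the cyclic structure. The symmetric monoidal structure comes from the isomorphisms of cyclic objects $B_\bullet(C)\wedge B_\bullet(C')\cong B_\bullet(C\wedge C')$, so the circle acts by symmetric monoidal automorphisms.

Restriction along a localization is fully faithful on functor categories. We may therefore compute maps between functors on $\Catp$ after restricting them to $\CatS$.

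We will use one formal fact repeatedly. An adjunction $L\colon\mathcal C\rightleftarrows\mathcal D:\!R$ induces an adjunction $R^*\dashv L^*$ between the precomposition functors. Thus, for $A\colon\mathcal C\to\Sp$ and $G\colon\mathcal D\to\Sp$, the unit gives an equivalence
\begin{equation}\label{eq:adj}
\map(A\circ R,G)\simeq\map(A,G\circ L).
\end{equation}

\begin{cons}\label{cons:P}
Fix $n\geq0$ and put $I=\Z/(n+1)$. Given $M=(M_i)_{i\in I}\in(\Sp^c)^I$, label the edge $i\to i+1$ of $\Gamma_n$ by $M_i$. For a path $\gamma$, let $M^\gamma$ be the smash product of the labels along $\gamma$; for an empty path this is $\Sph$. Let $P(M)$ be the spectral category with object set $I$, mapping spectra
\[
P(M)(i,j)=\bigvee_{\gamma\in\Gamma_n(i,j)}M^\gamma,
\]
and composition given by concatenation. A spectral functor $P(M)\to C$ is the same as a family of objects $(x_i)_{i\in I}$ of $C$ together with maps $M_i\to C(x_i,x_{i+1})$.

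Put $N(M)=M_0\wedge\dots\wedge M_n$. The inclusions $M_i\to P(M)(i,i+1)$ define a natural map $u\colon N\to B_n\circ P$.
\end{cons}

\begin{lm}\label{lm:yoneda}
For every functor $F\colon\CatS\to\Sp$, restriction along $P$ and $u$ is an equivalence
\[
\map(B_n,F)\xrightarrow{\ \simeq\ }\map(N,F\circ P).
\]
\end{lm}

\begin{proof}
Let $\mathcal D$ be the category of pairs $(C,x)$, where $C\in\CatS$ and $x=(x_i)_{i\in I}$ is a family of objects of $C$. Let $\pi\colon\mathcal D\to\CatS$ forget $x$, and define $E\colon\mathcal D\to(\Sp^c)^I$ by $E(C,x)=(C(x_i,x_{i+1}))_{i\in I}$.

The functor $\pi$ is a discrete opfibration, so left Kan extension along $\pi$ takes the sum over the fibers. The formula for $B_n$ thus says that $B_n=\pi_!(N\circ E)$, which gives $\map(B_n,F)\simeq\map(N\circ E,F\circ\pi)$. By Construction~\ref{cons:P}, the functor $M\mapsto(P(M),(i)_{i\in I})$ is left adjoint to $E$. Now apply \eqref{eq:adj}.
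\end{proof}

The functors $N$ and $\THH\circ P$ invert stable equivalences. From now on we regard them as functors on the localization $\Sp^I$ of $(\Sp^c)^I$, which does not change mapping spectra. Let $\bar u\colon N\to\THH\circ P$ be the composite of $u$ with the canonical map $B_n\to|B_\bullet|$.

\begin{prop}\label{prop:weights}
There is a decomposition $\THH\circ P\simeq\bigoplus_{d\geq0}W_d$ in $\Fun(\Sp^I,\Sp)$ with the following properties.
\begin{enumerate}
\item[(a)] $W_0$ is a constant functor.
\item[(b)] The map $\Sph[S^1]\otimes N\to\THH\circ P$ obtained from $\bar u$ and the circle action is an equivalence onto the summand $W_1$.
\item[(c)] For $d\geq1$, the functor $W_d$ is the cofiber of an endomorphism of $N^{\otimes d}$.
\end{enumerate}
\end{prop}

\begin{proof}
We work with symmetric spectra, where all the identifications are strictly natural in $M$. Distributing smash products over wedges gives
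\[
B_q(P(M))\cong\bigvee_{z\colon\Gamma_q\to\Gamma_n}M^z,
\]
where $M^z$ is the smash product of the labels along the closed path traced by $z$. The cyclic operators precompose $z$ with functors of degree one and reorder the smash factors. Hence the cyclic spectrum splits according to the degree $d$ of $z$. Let $W_d$ be the realization of the part of degree $d$. Functors of degree zero are constant, so $W_0=\bigoplus_I\Sph$. This proves (a).

For $d\geq1$, put $m+1=d(n+1)$ and consider the $d$-fold cover $\Gamma_m\to\Gamma_n$, with deck group $C_d$. Pull the labels back to $\Gamma_m$. Their smash product is $N(M)^{\wedge d}$, on which $C_d$ acts by cyclic permutation. A functor $z\colon\Gamma_q\to\Gamma_n$ of degree $d$ has exactly $d$ lifts to $\Gamma_m$. These have degree one, and $C_d$ permutes them freely and transitively. Each lift passes once through every edge of $\Gamma_m$, and so identifies $M^z$ with $N(M)^{\wedge d}$, compatibly with the cyclic operators and with $C_d$. The part of degree $d$ is therefore isomorphic to the cyclic spectrum
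\[
\Lambda^m_+\wedge_{C_d}N(M)^{\wedge d}.
\]

For $d=1$ this is $\Lambda^n_+\wedge N(M)$, and $u$ is the inclusion of the summand indexed by $\id_{[n]}$. By \eqref{eq:simplex}, every orbit map $S^1\to|\Lambda^n|$ is an equivalence. This proves (b).

For general $d$, the action of $C_d$ on $\Lambda^m$ is free. So $W_d$ is the colimit, in $\Fun(\Sp^I,\Sp)$, of a local system with fiber $N^{\otimes d}$ on $Y=|\Lambda^m|/C_d$. By \eqref{eq:simplex}, $Y$ is a finite-dimensional aspherical complex whose fundamental group contains $\Z$ with finite index. The fundamental group of such a complex is torsion-free, hence here infinite cyclic, and so $Y\simeq S^1$. The colimit of a local system on a circle with monodromy $t$ is the cofiber of $1-t$. This proves (c).
\end{proof}

\section{Endomorphisms of the underlying functor}\label{sec:plain}

We now prove part (1) of Theorem~\ref{thm:main}. It is the case $X=\Sph$ of the following statement, whose general case will give part (2).

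\begin{thm}\label{thm:plain}
For every spectrum $X$, the circle action induces an equivalence
\[
\theta\colon X\otimes\Sph[S^1]\longrightarrow\map(\THH,X\otimes\THH).
\]
\end{thm}

The summands $W_d$ with $d\neq1$ will be removed by the next lemma.

\begin{lm}[Pirashvili]\label{lm:vanish}
Let $\mathcal A$ be a semiadditive $\infty$-category, let $\mathcal K$ be any $\infty$-category, and let $A,G\colon\mathcal A\times\mathcal K\to\Sp$ be functors. Assume that $A$ preserves finite sums in the first variable. Then $\map(A,G)=0$ in each of the following cases:
\begin{enumerate}
\item[(i)] $G$ factors through the projection to $\mathcal K$;
\item[(ii)] $G\simeq G_1\otimes G_2$, where $G_1(0,-)=G_2(0,-)=0$.
\end{enumerate}
\end{lm}

\begin{proof}
We omit the variable in $\mathcal K$ from the notation. The zero object is right adjoint to $\mathcal A\to\ast$. So in case (i), \eqref{eq:adj} gives $\map(A,G)\simeq\map(A(0),G)=0$.

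In case (ii), put $H(a,b)=G_1(a)\otimes G_2(b)$. The diagonal of $\mathcal A$ is left adjoint to $\oplus$, and the functors $(-,0)$ and $(0,-)$ are left adjoint to the projections $\pr_1$ and $\pr_2$. By \eqref{eq:adj},
\begin{align*}
\map(A,G)\simeq\map(A\circ\oplus,H)&\simeq\map(A\circ\pr_1,H)\oplus\map(A\circ\pr_2,H)\\
&\simeq\map(A,H(-,0))\oplus\map(A,H(0,-))=0.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plain}]
Since $\THH=|B_\bullet|$, the map $\theta$ amounts to a map from the constant cosimplicial spectrum on $X\otimes\Sph[S^1]$ to $\map(B_\bullet,X\otimes\THH)$. As $\Delta$ is weakly contractible, it suffices to show that each component
\[
\theta_n\colon X\otimes\Sph[S^1]\longrightarrow\map(B_n,X\otimes\THH)\simeq\map\Big(N,\,X\otimes\bigoplus_{d\geq0}W_d\Big)
\]
is an equivalence. Here we have used Lemma~\ref{lm:yoneda} and Proposition~\ref{prop:weights}.

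Split the sum into the three parts $d=0$, $d=1$ and $d\geq2$, and apply Lemma~\ref{lm:vanish} to $A=N$ in the variable $M_0$. The part $d=0$ contributes zero by (a) and (i). By (c), the functor $X\otimes\bigoplus_{d\geq2}W_d$ is the cofiber of an endomorphism of
\[
X\otimes\bigoplus_{d\geq2}N^{\otimes d}\simeq N\otimes\Big(X\otimes\bigoplus_{d\geq1}N^{\otimes d}\Big).
\]
Both factors on the right vanish when $M_0=0$, so this whole part contributes zero by (ii).

By (b), we are left with the canonical map $Y\to\map(N,Y\otimes N)$ for $Y=X\otimes\Sph[S^1]$. This is an equivalence, because evaluation at $(\Sph,\dots,\Sph)$ identifies the functors $\Sp^I\to\Sp$ that preserve colimits in each variable with $\Sp$ (apply \cite[Corollary 1.4.4.6]{HA} to each variable).
\end{proof}

\begin{nota}
Let $D=\Sph^{S^1}$, the dual of $\Sph[S^1]$. We write $\eta\colon\THH\to\THH^{S^1}\simeq D\otimes\THH$ for the map adjoint to the circle action.
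\end{nota}

\begin{cor}\label{cor:multi}
For every spectrum $X$ and every $r\geq0$, the map
\[
\map(D^{\otimes r},X)\longrightarrow\map(\THH^{\boxtimes r},X\otimes\THH^{\boxtimes r}),\qquad f\mapsto(f\otimes\id)\circ\eta^{\boxtimes r},
\]
is an equivalence.
\end{cor}

\begin{proof}
We claim that for any functors $U,V\colon\mathcal K\to\Sp$, the map
\[
\map(U\otimes D,V)\longrightarrow\map(U\boxtimes\THH,V\boxtimes\THH)
\]
induced by $\eta$ is an equivalence. For $\mathcal K=\ast$ and $U=\Sph$, this is Theorem~\ref{thm:plain}. Both sides send colimits in $U$ to limits, so the claim holds for $\mathcal K=\ast$ and any $U$. Spectra of natural transformations are ends \cite[Proposition 5.1]{GHN}. So the map for general $\mathcal K$ is the limit, over twisted arrows $k\to k'$, of the maps for the pairs of spectra $U(k),V(k')$. This proves the claim.

Now apply it for $j=0,\dots,r-1$ in turn, with $\mathcal K=(\Catp)^j$, $U=D^{\otimes(r-j-1)}\otimes\THH^{\boxtimes j}$ and $V=X\otimes\THH^{\boxtimes j}$.
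\end{proof}

The calculation for pointwise tensor powers in \cite[\S 2]{Ram} also follows. It is not needed for Theorem~\ref{thm:main}.

\begin{cor}
For $r,s\geq1$, the spectrum $\map(\THH^{\otimes r},\THH^{\otimes s})$ is zero if $r\neq s$, and is $\Sph[(S^1)^r\times\Sigma_r]$ if $r=s$.
\end{cor}

\begin{proof}
The $\infty$-category $\Catp$ is semiadditive and $\THH$ preserves finite sums. Applying \eqref{eq:adj} to the sum functor $(\Catp)^r\to\Catp$, which is left adjoint to the diagonal, turns our spectrum into
\[
\bigoplus_{f\colon\{1,\dots,s\}\to\{1,\dots,r\}}\map\Big(\THH^{\boxtimes r},\bigotimes_{j=1}^s\THH\circ\pr_{f(j)}\Big).
\]
By Lemma~\ref{lm:vanish}, the summand of $f$ vanishes if $f$ misses a value or repeats one. By Corollary~\ref{cor:multi}, each bijection contributes $\Sph[(S^1)^r]$.
\end{proof}

\section{Symmetric monoidal endomorphisms}\label{sec:mult}

In this section we deduce part (2) of Theorem~\ref{thm:main}. Write $\Map^\otimes$ for spaces of maps between lax symmetric monoidal functors. Limits of such functors are computed pointwise, and $S^1$ is a finite complex, so $D\otimes\THH\to\THH^{S^1}$ is an equivalence of lax symmetric monoidal functors. The circle acts on $\THH$ by symmetric monoidal automorphisms, so $\eta$ is a map of lax symmetric monoidal functors. Part (2) is the case $R=\Sph$ of the following.

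\begin{thm}\label{thm:mult}
For every $R\in\CAlg(\Sp)$, the map
\[
\Map_{\CAlg(\Sp)}(D,R)\longrightarrow\Map^\otimes(\THH,R\otimes\THH),\qquad f\mapsto(f\otimes\id)\circ\eta,
\]
is an equivalence.
\end{thm}

The reason is that a space of algebra maps is a limit of spaces of multilinear maps, and these were computed in Corollary~\ref{cor:multi}. For objects $A,R$ of an $\infty$-operad, let $\Mul_r(A;R)$ denote the space of $r$-ary operations $(A,\dots,A)\to R$.

\begin{lm}\label{lm:operad}
Let $\Phi\colon\mathcal P\to\mathcal Q$ be a map of $\infty$-operads, let $A,R\in\CAlg(\mathcal P)$, and let $\eta\colon T\to\Phi A$ be a map in $\CAlg(\mathcal Q)$. Suppose that applying $\Phi$ and precomposing with $\eta$ gives an equivalence $\Mul_r(A;R)\to\Mul_r(T;\Phi R)$ for every $r\geq0$. Then it also gives an equivalence
\[
\Map_{\CAlg(\mathcal P)}(A,R)\longrightarrow\Map_{\CAlg(\mathcal Q)}(T,\Phi R).
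\]
\end{lm}

\begin{proof}
Commutative algebras form a full subcategory of the sections of $\mathcal P^\otimes\to\Fin_*$. Write the space of natural transformations from $A$ to $R$ as an end, and take the fiber over the identity transformation of $\id_{\Fin_*}$. This gives
\[
\Map_{\CAlg(\mathcal P)}(A,R)\simeq\lim_{\alpha\colon\langle k\rangle\to\langle l\rangle}\Map^\alpha_{\mathcal P^\otimes}(A\langle k\rangle,R\langle l\rangle),
\]
where $\alpha$ runs over the twisted arrows of $\Fin_*$ and $\Map^\alpha$ denotes the maps lying over $\alpha$. The same formula holds in $\mathcal Q$, and $\Phi$ and $\eta$ induce a map between the two diagrams. By the definition of an $\infty$-operad, the term indexed by $\alpha$ is $\prod_{j=1}^l\Mul_{|\alpha^{-1}(j)|}(A;R)$, and likewise in $\mathcal Q$. So the map of diagrams is a termwise equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
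Let $\mathcal Q$ be the $\infty$-operad of all functors $\Catp\to\Sp$ from \cite[\S 2.2.6]{HA}. Operad maps $\mathcal O\to\mathcal Q$ are the same as operad maps $\mathcal O\times\Catp\to\Sp$, and $\CAlg(\mathcal Q)$ is the $\infty$-category of lax symmetric monoidal functors. An operation $(F_1,\dots,F_r)\to G$ in $\mathcal Q$ is a natural transformation
\[
F_1(C_1)\otimes\dots\otimes F_r(C_r)\to G(C_1\otimes\dots\otimes C_r).
\]

The symmetric monoidal functor $(X,C)\mapsto X\otimes\THH(C)$ defines an operad map $\Phi\colon\Sp\to\mathcal Q$ with $\Phi X=X\otimes\THH$. Since $\THH$ is symmetric monoidal,
\[
\Mul_r(\THH;\Phi R)\simeq\Map(\THH^{\boxtimes r},R\otimes\THH^{\boxtimes r}).
\]
Under this identification, the map from $\Mul_r(D;R)=\Map(D^{\otimes r},R)$ induced by $\Phi$ and $\eta$ is $f\mapsto(f\otimes\id)\circ\eta^{\boxtimes r}$. It is an equivalence by Corollary~\ref{cor:multi}, so Lemma~\ref{lm:operad} applies.
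\end{proof}

\section{Algebra maps out of $\Sph^{S^1}$}\label{sec:space}

It remains to prove part (3) of Theorem~\ref{thm:main}. Put $G(R)=\Map_{\CAlg(\Sp)}(D,R)$. On finite spaces, the functor $K\mapsto\Map_{\CAlg(\Sp)}(\Sph^K,R)$ preserves finite products, because $\Sph^{K\times K'}\simeq\Sph^K\otimes\Sph^{K'}$. As $S^1$ is a commutative group, $G$ is therefore a functor to grouplike $\mathbb E_\infty$-spaces, and it preserves limits. Evaluation at points gives a natural map of groups $S^1\to G(R)$. We denote its class by $\iota\in\pi_1G(R)$.

All the components of a group are equivalent, so part (3) follows from the next statement.

\begin{prop}\label{prop:space}
We have $\pi_0G(\Sph)\cong\widehat\Z$, the group $\pi_1G(\Sph)$ is infinite cyclic on $\iota$, and the higher homotopy groups of $G(\Sph)$ vanish.
\end{prop}

As in \cite{Ram}, we use two facts from $p$-adic homotopy theory. The first is Mandell's theorem \cite{Man}: for a connected nilpotent space $K$ of finite type, the evaluation map $K\to\Map_{\CAlg(\overline\F_p)}(\overline\F_p^{\,K},\overline\F_p)$ is a $p$-completion. For $K=S^1$, it says that $G(\overline\F_p)\simeq K(\Z_p,1)$, with $\iota$ corresponding to $1$. The second is also known, see \cite[\S 2.4]{DAG} and \cite[\S 7]{Yuan}; we recall the argument for convenience.

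\begin{lm}\label{lm:etale}
Let $\Sph_p$ be the $p$-complete sphere. The map $G(\Sph_p)\to G(\F_p)$ is an equivalence.
\end{lm}

\begin{proof}
Let $A=\F_p^{S^1}\simeq\operatorname{colim}_k\F_p^{BC_{p^k}}$, and let $L$ be its cotangent complex over $\F_p$. By the Eilenberg--Moore theorem for finite $p$-groups \cite{Dwy}, the algebra $B=\F_p\otimes_A\F_p$ is $\operatorname{colim}_k\F_p^{C_{p^k}}$. This is ind-\'etale, so its cotangent complex $\Sigma B\otimes_AL$ vanishes. Hence $\F_p\otimes_AL=0$. The $A$-module $A$ is a finite limit of copies of $\F_p$, so $L=0$.

The ring $\Sph_p$ is obtained from $\F_p$ by the tower of the rings $\Z/p^k$, followed by the Postnikov tower. Each step is a square-zero extension by a module finitely built from shifts of $\F_p$ \cite[\S 7.4.1]{HA}. Since $L=0$, the spectrum of derivations of $D$ into any such module vanishes. So $G$ sends each step to an equivalence.
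\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:space}]
Let $x\colon\Sph^{-1}\to D$ be the fiber of evaluation at the base point. Restriction along $x$ is a natural pointed map $G(R)\to\Omega^\infty\Sigma R$. It induces a natural homomorphism $\rho\colon\pi_1G(R)\to\pi_0R$ with $\rho(\iota)=1$.

The higher symmetric powers of $\Sigma^{-1}\Q$ vanish, so $\Q\otimes D$ is the free commutative $\Q$-algebra on $x$. Hence, for a discrete $\Q$-algebra $R$, we have $G(R)\simeq K(R,1)$ and $\rho$ is an isomorphism.

Next, $\F_p$ is the equalizer in $\CAlg(\Sp)$ of the identity and the Frobenius $\varphi$ of $\overline\F_p$. So $G(\F_p)$ is the fiber of $1-\varphi$ on $G(\overline\F_p)\simeq K(\Z_p,1)$. An additive endomorphism of $\Z_p$ that fixes $1$ is the identity, and $\varphi$ fixes $\iota$. Thus $1-\varphi$ is zero on $\pi_1$. By Lemma~\ref{lm:etale}, $G(\Sph_p)$ therefore has $\pi_0\cong\Z_p$, has $\pi_1\cong\Z_p$ with $\iota$ corresponding to $1$, and has no higher homotopy groups. Since $\rho(\iota)=1$, the map $\rho\colon\pi_1G(\Sph_p)\to\Z_p$ is again an isomorphism.

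Finally, apply $G$ to the arithmetic square $\Sph\simeq\Q\times_{\Q\otimes\widehat\Z}\prod_p\Sph_p$, and use $\rho$ to identify the fundamental groups of the three other corners. The Mayer--Vietoris sequence shows that $\pi_iG(\Sph)=0$ for $i\geq2$, and it ends with
\[
0\to\pi_1G(\Sph)\to\Q\oplus\widehat\Z\to\Q\otimes\widehat\Z\to\pi_0G(\Sph)\to\widehat\Z\to0.
\]
By naturality of $\rho$, the map $\Q\oplus\widehat\Z\to\Q\otimes\widehat\Z$ is the difference of the inclusions. It is surjective, and its kernel is infinite cyclic on $(1,1)$, which is the image of $\iota$. This proves the proposition and completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{AMR24}

\bibitem[AMR24]{AMR} D.~Ayala, A.~Mazel-Gee and N.~Rozenblyum, \emph{Symmetries of the cyclic nerve}, arXiv:2405.03897.

\bibitem[BGT13]{BGT13} A.~J. Blumberg, D.~Gepner and G.~Tabuada, \emph{A universal characterization of higher algebraic $K$-theory}, Geom. Topol. 17 (2013), 733--838.

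\bibitem[BGT14]{BGT14} A.~J. Blumberg, D.~Gepner and G.~Tabuada, \emph{Uniqueness of the multiplicative cyclotomic trace}, Adv. Math. 260 (2014), 191--232.

\bibitem[BM12]{BM} A.~J. Blumberg and M.~A. Mandell, \emph{Localization theorems in topological Hochschild homology and topological cyclic homology}, Geom. Topol. 16 (2012), 1053--1120.

\bibitem[DHK85]{DHK} W.~G. Dwyer, M.~J. Hopkins and D.~M. Kan, \emph{The homotopy theory of cyclic sets}, Trans. Amer. Math. Soc. 291 (1985), 281--289.

\bibitem[DM94]{DM} B.~I. Dundas and R.~McCarthy, \emph{Stable $K$-theory and topological Hochschild homology}, Ann. of Math. 140 (1994), 685--701.

\bibitem[Dwy74]{Dwy} W.~G. Dwyer, \emph{Strong convergence of the Eilenberg--Moore spectral sequence}, Topology 13 (1974), 255--265.

\bibitem[GHN17]{GHN} D.~Gepner, R.~Haugseng and T.~Nikolaus, \emph{Lax colimits and free fibrations in $\infty$-categories}, Doc. Math. 22 (2017), 1225--1266.

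\bibitem[Hes96]{Hes} L.~Hesselholt, \emph{On the $p$-typical curves in Quillen's $K$-theory}, Acta Math. 177 (1996), 1--53.

\bibitem[HNS24]{HNS} Y.~Harpaz, T.~Nikolaus and V.~Saunier, \emph{Trace methods for stable categories I: The linear approximation of algebraic $K$-theory}, arXiv:2411.04743.

\bibitem[Lur11]{DAG} J.~Lurie, \emph{Derived Algebraic Geometry XIII: Rational and $p$-adic homotopy theory}, 2011.

\bibitem[Lur17]{HA} J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem[Man01]{Man} M.~A. Mandell, \emph{$E_\infty$ algebras and $p$-adic homotopy theory}, Topology 40 (2001), 43--94.

\bibitem[Pir88]{Pir} T.~Pirashvili, \emph{Higher additivizations}, Trudy Tbiliss. Mat. Inst. Razmadze 91 (1988), 44--54.

\bibitem[Ram24]{Thesis} M.~Ramzi, \emph{Separability in homotopy theory and topological Hochschild homology}, PhD thesis, University of Copenhagen, 2024.

\bibitem[Ram25]{Ram} M.~Ramzi, \emph{On endomorphisms of topological Hochschild homology}, arXiv:2503.04438.

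\bibitem[Wah16]{Wahl} N.~Wahl, \emph{Universal operations in Hochschild homology}, J. Reine Angew. Math. 720 (2016), 81--127.

\bibitem[Yua23]{Yuan} A.~Yuan, \emph{Integral models for spaces via the higher Frobenius}, J. Amer. Math. Soc. 36 (2023), 107--175.

\end{thebibliography}

\end{document}
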